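\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\df}{def}

\title{The sharp threshold for Hamiltonicity in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bohman, Frieze and Martin showed that every $n$-vertex graph with minimum degree at least $\alpha n$ becomes Hamiltonian when linearly many random edges are added. The sharp threshold for this problem was known when $\alpha\to0$ and when $\alpha\to1/2$. We determine it explicitly for every fixed $0<\alpha<1/2$, and we do the same for perfect matchings and for Hamilton cycles in digraphs.

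For graphs we prove much more. Given an arbitrary $n$-vertex graph $\Gamma$, we determine, up to an additive error of $n^{39/40}$, the minimum degree which guarantees that a graph becomes Hamiltonian when a uniformly random copy of $\Gamma$ is added. Whatever $\Gamma$ is, a complete bipartite graph is asymptotically the worst case. The proofs build on the random copy and reservoir method of B\"ottcher, Montgomery, Parczyk and Person.
\end{abstract}

\maketitle

\section{Introduction and Results}

Two classical theorems describe when Hamilton cycles appear. Dirac~\cite{Dirac} proved that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices, and P\'osa~\cite{Posa} proved that the binomial random graph $G(n,p)$ has one \emph{with high probability} (whp), that is, with probability tending to $1$, once $p$ is a large multiple of $\log n/n$.

Bohman, Frieze and Martin~\cite{BFM} asked what happens between these two settings. For fixed $0<\alpha<1/2$, let $G_\alpha$ be any graph on $[n]$ with minimum degree at least $\alpha n$. They showed that $G_\alpha\cup G(n,c/n)$ is whp Hamiltonian if $c$ is large in terms of $\alpha$, and that this can fail if $c$ is small. Their theorem started the study of randomly perturbed graphs, but the critical value of $c$ has remained unknown.

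In this paper we find this value. Our argument uses nothing about $G(n,p)$ except that its distribution is invariant under relabelling the vertices, and so it solves the corresponding problem for every perturbation with this symmetry. We first review what is known about sparse random graphs and about randomly perturbed graphs, and then state our results.

\subsection{Paths and matchings in $G(n,p)$}

The \emph{path cover number} $\pc(H)$ of a graph $H$ is the least number of vertex-disjoint paths covering $V(H)$, where single vertices count as paths. The \emph{deficiency} $\df(H)$ is the number of vertices missed by a maximum matching. Both are linear in $n$ for $G(n,x/n)$, and the constants are given by the following functions. Put
\[
q_1(y)=r_1(y)=e^{-y},\qquad q_2(y)=(1+y)e^{-y},\qquad r_2(y)=(2+y)e^{-y},
\]
and, for $b\in\{1,2\}$ and $x\ge0$, let
\begin{equation}\label{eq:lambda}
\lambda_b(x)=\frac1b\max_{0\le t\le1}\Big(r_b(xt)+r_b\big(xq_b(xt)\big)+xt\,q_b(xt)\Big)-1\,.
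\end{equation}
Karp and Sipser~\cite{KS} showed that whp $\df(G(n,x/n))=(\lambda_1(x)+o(1))n$. Salez~\cite{Salez} extended their formula to subgraphs of any given maximum degree, and it follows that whp $\pc(G(n,x/n))=(\lambda_2(x)+o(1))n$. Both functions decrease continuously and strictly from $1$ to $0$ (see Section~\ref{sec:tools}).

\subsection{Randomly perturbed graphs}

The lower bound in~\cite{BFM} comes from the complete bipartite graph $K_{a,n-a}$ with $a=\lceil\alpha n\rceil$. Deleting the small class from a Hamilton cycle leaves at most $a$ paths, so the random edges inside the large class must have path cover number at most $a$. For small $\alpha$, the upper and lower bounds on $c$ in~\cite{BFM} are both of order $\log(1/\alpha)$. That paper also treats digraphs. Krivelevich, Kwan and Sudakov~\cite{KKS} strengthened the conclusion to \emph{pancyclicity}, which for us means containing cycles of all lengths from $3$ to $n$.

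Sharp results exist at both ends of the range. For $\alpha=o(1)$, Hahn-Klimroth, Maesaka, Mogge, Mohr and Parczyk~\cite{HMMMP} showed that $c=(6+o(1))\log(1/\alpha)$ suffices, and Ma and Yan~\cite{MY} recently obtained the sharp threshold. For minimum degree $n/2-o(n)$, Espuny D\'iaz and Razafindravola~\cite{ER} found the sharp thresholds for Hamilton cycles and for perfect matchings. The case of fixed $\alpha$ is left open in~\cite{ER} and is recorded as open in~\cite{MY}.

Other perturbations have been studied one at a time. Espuny D\'iaz and Gir\~ao~\cite{EG} proved that if a random perfect matching is added, then the critical value of $\alpha$ is $\sqrt2-1$. Mao, Yuan and Zhou~\cite{MYZ} considered adding a random $F$-factor, that is, a spanning union of disjoint copies of a fixed connected graph $F$. They bounded the critical value from below using path covers and from above using independent sets. These bounds meet when $F$ is complete.

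\subsection{Our Results}

For $0<\alpha<1/2$ and $b\in\{1,2\}$, let $c_b(\alpha)$ be the unique solution $c$ of
\begin{equation}\label{eq:c}
(1-\alpha)\,\lambda_b\big((1-\alpha)c\big)=\alpha\,.
\end{equation}
Our first result settles the problem of Bohman, Frieze and Martin for every fixed $\alpha$.

\begin{theorem}\label{thm:gnp}
Let $0<\alpha<1/2$ and $c>0$ be constants, and let $a=\lceil\alpha n\rceil$.
\begin{enumerate}
\item[(i)] If $c>c_2(\alpha)$, then, for every $G_\alpha$, whp $G_\alpha\cup G(n,c/n)$ is pancyclic. If $c<c_2(\alpha)$, then whp $K_{a,n-a}\cup G(n,c/n)$ is not Hamiltonian.
\item[(ii)] Let $n$ be even. If $c>c_1(\alpha)$, then, for every $G_\alpha$, whp $G_\alpha\cup G(n,c/n)$ has a perfect matching. If $c<c_1(\alpha)$, then whp $K_{a,n-a}\cup G(n,c/n)$ has none.
\end{enumerate}
\end{theorem}

For directed Hamilton cycles the constant turns out to be the one for perfect matchings. Let $D(n,p)$ be the random digraph on $[n]$ which contains each of the $n(n-1)$ possible arcs independently with probability $p$.

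\begin{theorem}\label{thm:digraph}
Let $0<\alpha<1/2$ and $c>0$ be constants. If $c>c_1(\alpha)$ and $G$ is a digraph on $[n]$ with all in- and out-degrees at least $\alpha n$, then whp $G\cup D(n,c/n)$ is pancyclic. If $c<c_1(\alpha)$, then there is such a digraph $G$ for which whp $G\cup D(n,c/n)$ has no directed Hamilton cycle.
\end{theorem}

Theorem~\ref{thm:gnp} is a special case of a result about arbitrary perturbations. Let $\Gamma$ be an $n$-vertex graph, and let $\hat\Gamma$ be its image under a uniformly random bijection $\pi\colon V(\Gamma)\to[n]$. For $\psi\in\{\pc,\df\}$ and $0\le a\le n$, let $S_a$ be a uniformly random $a$-subset of $V(\Gamma)$, and define
\[
\phi_\psi(a)=\EE\,\psi(\Gamma-S_a)\qquad\text{and}\qquad\kappa_\psi(\Gamma)=\min\{a\colon\phi_\psi(a)\le a\}\,.
\]

\begin{theorem}\label{thm:general}
Let $\Gamma$ be any $n$-vertex graph and let $G$ be a graph on $[n]$.
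\begin{enumerate}
\item[(i)] If $\delta(G)\ge\kappa_{\pc}(\Gamma)+n^{39/40}$, then whp $G\cup\hat\Gamma$ is pancyclic.

If $1\le a\le\kappa_{\pc}(\Gamma)-n^{39/40}$, then whp $K_{a,n-a}\cup\hat\Gamma$ is not Hamiltonian.
\item[(ii)] Let $n$ be even. If $\delta(G)\ge\kappa_{\df}(\Gamma)+n^{39/40}$, then whp $G\cup\hat\Gamma$ has a perfect matching.

If $1\le a\le\kappa_{\df}(\Gamma)-n^{39/40}$, then whp $K_{a,n-a}\cup\hat\Gamma$ has none.
\end{enumerate}
\end{theorem}

The error probabilities are uniform in $G$ and $\Gamma$. If $\Gamma$ has no edges, then $\kappa_{\pc}(\Gamma)=\lceil n/2\rceil$, as in Dirac's theorem. Taking $\Gamma$ to be a factor shows that the path cover obstruction used in~\cite{MYZ} gives the right answer for every $F$.

\begin{corollary}\label{cor:factor}
Let $F$ be a fixed graph on $h$ vertices, and let $\Gamma$ be an $F$-factor on $n$ vertices. The polynomial
\[
g_F(x)=\frac1h\sum_{U\subseteq V(F)}(1-x)^{|U|}x^{h-|U|}\pc(F[U])-x
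\]
has a unique root $\alpha_F$ in $(0,1)$. If $\alpha>\alpha_F$, then whp $G_\alpha\cup\hat\Gamma$ is pancyclic. If $0<\alpha<\alpha_F$ and $a=\lceil\alpha n\rceil$, then whp $K_{a,n-a}\cup\hat\Gamma$ is not Hamiltonian.
\end{corollary}

Our starting point is an idea of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}. A subgraph found among the random edges is, by symmetry, a uniformly random copy of itself. It therefore meets all neighbourhoods of the deterministic graph evenly, and this provides \emph{reservoir sets} with which the remaining vertices can be switched in. In~\cite{BMPP}, and for Hamilton cycles in~\cite{HMMMP}, the random edges first cover all but a tiny proportion of the vertices, which costs a constant factor in $p$.

To avoid this loss, we apply the symmetry to an \emph{optimal} path cover. We first choose a set $A$ of slightly fewer than $\delta(G)$ vertices such that a random subset of $A$ can almost be matched in $G$ to a random subset of the same size outside $A$. We then take an optimal path cover of $\hat\Gamma-A$. We know nothing about its structure, but its position is uniformly random. Hence its paths can be linked through $A$ almost as efficiently as in a complete bipartite graph, and its edges supply the reservoir sets which complete the cycle.

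\subsection*{Organisation}
Section~\ref{sec:tools} collects our tools, and Section~\ref{sec:main} sets up the reservoir method. We prove Theorem~\ref{thm:general} in Section~\ref{sec:general}, and Theorem~\ref{thm:gnp}, Corollary~\ref{cor:factor} and Theorem~\ref{thm:digraph} in Section~\ref{sec:models}. The lemma which provides the set $A$ is proved in Section~\ref{sec:aux}, and Section~\ref{sec:conclude} contains some open problems.

\subsection*{Notation}
We write $v(H)$ for the number of vertices of $H$, and $\nu_b(H)$ for the largest number of edges in a subgraph of $H$ with maximum degree at most $b$. For disjoint vertex sets $X$ and $Y$, we write $\nu_G(X,Y)$ for the size of a maximum matching of $G$ between $X$ and $Y$. A \emph{linear forest} is a union of vertex-disjoint paths. In a digraph all paths and cycles are directed, and a \emph{matching} is a set of vertex-disjoint arcs. The random bipartite graph with two classes of size $N$ and edge probability $p$ is denoted by $G(N,N,p)$. Throughout, $n$ is sufficiently large.

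\section{Tools}\label{sec:tools}

We use K\H{o}nig's theorem, Farkas' lemma, and the inequalities of Chernoff, Hoeffding and Azuma (for the inequalities see~\cite{JLR}). We also use Bondy's theorem~\cite{Bondy} that an $n$-vertex graph with minimum degree greater than $n/2$ is pancyclic.

The next theorem is the Poisson case of a result which holds for graph sequences converging locally to a Galton--Watson tree. For $b=1$ see also~\cite{KS,BLS}.

\begin{theorem}[Salez~\cite{Salez}]\label{thm:salez}
Let $b\in\{1,2\}$, and let $H$ be $G(N,p)$ or $G(N,N,p)$, where $Np\to x\in(0,\infty)$. Then $1-2\nu_b(H)/(b\,v(H))$ tends to $\lambda_b(x)$ in probability.
\end{theorem}

If the edges of an $N$-vertex graph or digraph are present independently with probabilities $O(1/N)$, then whp every family of vertex-disjoint cycles has size $o(N)$. Indeed, for each fixed $\ell$ the expected number of cycles of length at most $\ell$ is bounded, and there are at most $N/\ell$ disjoint longer ones. Deleting an edge from each cycle of a subgraph with maximum degree at most $2$ gives a linear forest, and a spanning linear forest with $e$ edges has $N-e$ paths. Thus, if $Np\to x$, then
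\begin{equation}\label{eq:limits}
\df(G(N,p))/N\to\lambda_1(x)\quad\text{and}\quad\pc(G(N,p))/N\to\lambda_2(x)\qquad\text{in probability.}
\end{equation}

The following lemma shows that~\eqref{eq:c} has a unique solution.

\begin{lemma}\label{lem:lambda}
For $b\in\{1,2\}$, the function $\lambda_b$ is continuous and strictly decreasing, with $\lambda_b(0)=1$ and $\lambda_b(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Continuity and the value at $0$ are clear from~\eqref{eq:lambda}. In $G(N,x/N)$, take a largest subgraph with maximum degree at most $b$, and let $U$ be the set of its vertices of degree less than $b$. Then $U$ contains all isolated vertices, so whp $|U|=\Omega(N)$. An independent copy of $G(N,\eps/N)$ whp contains a matching of $\Omega(N)$ new edges inside $U$. Hence $\lambda_b(x+\eps)<\lambda_b(x)$.

By maximality, $U$ induces a graph of maximum degree at most $1$ in $G(N,x/N)$, so $|U|$ is at most twice the independence number. Also, whp $|U|\ge(\lambda_b(x)-o(1))N$. For any $\eps>0$ and large $x$, the independence number is whp at most $\eps N$, and so $\lambda_b(x)\le2\eps$.
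\end{proof}

Finally, we record two properties of random induced subgraphs.

\begin{lemma}\label{lem:phi}
Let $\Gamma$ be an $n$-vertex graph, $\psi\in\{\pc,\df\}$ and $0\le a<n$. Then
\begin{enumerate}
\item[(i)] $\PP\big(|\psi(\Gamma-S_a)-\phi_\psi(a)|\ge n^{2/3}\big)\le2\exp(-n^{1/3}/8)$, and
\item[(ii)] $\phi_\psi(a+1)-(a+1)\le\phi_\psi(a)-a-\phi_\psi(a)/n$.
\end{enumerate}
In particular, $\phi_\psi(a)\le a$ for all $a\ge\kappa_\psi(\Gamma)$.
\end{lemma}

\begin{proof}
Deleting one vertex changes $\psi$ by at most $1$, so exchanging one element of $S_a$ changes $\psi(\Gamma-S_a)$ by at most $2$. Now (i) follows from Azuma's inequality by exposing the elements of $S_a$ one at a time.

Every graph $H$ has at least $\psi(H)$ vertices whose deletion does not increase $\psi$, namely the ends of the paths of an optimal path cover, or the vertices missed by a maximum matching. So, for a uniformly random vertex $v$ of $H$, we have $\EE\,\psi(H-v)\le\psi(H)+1-\psi(H)/v(H)$. Applying this to $H=\Gamma-S_a$ gives (ii).
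\end{proof}

\section{Main technical theorem}\label{sec:main}

In this section we reduce pancyclicity to finding a spanning linear forest which has few paths and contains a uniformly random matching. We work with digraphs, and regard a graph as a digraph by replacing each edge with two opposite arcs.

The reservoir sets of~\cite{BMPP} consist of vertices of a random copy which can be exchanged for a given vertex. Ours consist of arcs which can be exchanged for a given path. Inserting a path in this way is a standard form of absorption, a method introduced by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\begin{definition}[Reservoir sets]
Let $M$ be a matching in an $n$-vertex digraph $H$. For vertices $x$ and $y$, not necessarily distinct, let
\begin{align*}
R^+(x,y)&=\{uw\in M\colon xu,\,wy\in E(H)\}\,,\\
R^-(x,y)&=\{uw\in M\colon ux,\,yw\in E(H)\}\,.
\end{align*}
We call $M$ \emph{$\rho$-rich} if all these sets have size at least $\rho n$.
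\end{definition}

An arc of $R^+(x,y)$ \emph{connects} $x$ to $y$ through the path $xuwy$. If an arc $uw\in R^-(x,y)$ lies on a cycle, and $P$ is a path from $x$ to $y$ disjoint from this cycle, then we can \emph{switch} $uw$ with the path $uPw$.

\begin{theorem}[Main technical result]\label{thm:tech}
Let $n$ be sufficiently large and $n^{-1/10}\le\rho\le1$. Suppose that an $n$-vertex digraph $H$ has a spanning linear forest which has at most $\rho^2n/1000$ paths and contains a $\rho$-rich matching. Then $H$ is pancyclic.
\end{theorem}

\subsection{The reservoir sets of a random matching}

As in~\cite{BMPP}, large reservoir sets come for free from a uniformly random copy.

\begin{lemma}\label{lem:rich}
Let $n^{-1/6}\le\gamma\le1$ and $\mu=\lfloor\gamma n/4\rfloor$. Let $B\subseteq[n]$, and let $\cN$ be a non-empty family of at most $2n$ subsets of $B$, each of size at least $\gamma n$. Let $(u_1,w_1,\dots,u_\mu,w_\mu)$ be a uniformly random sequence of distinct elements of $B$. Then whp, for all $N_1,N_2\in\cN$, at least $\gamma^3n/40$ indices $i$ satisfy $u_i\in N_1$ and $w_i\in N_2$.
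\end{lemma}

\begin{proof}
Fix $N_1$ and $N_2$, and reveal the sequence term by term. At each step at most $\gamma n/2$ elements have been used, so the next term lies in a given member of $\cN$ with conditional probability at least $\gamma/2$. The number of suitable indices therefore dominates a binomial variable with parameters $\mu$ and $\gamma^2/4$, whose mean is at least $\gamma^3n/17$. By Chernoff's inequality, it is less than $\gamma^3n/40$ with probability $\exp(-\Omega(\sqrt n))$. A union bound completes the proof.
\end{proof}

\subsection{Completing a linear forest}

We use a small random part of the forest for switching and the rest for connecting.

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $M$ be the $\rho$-rich matching. While some path of the forest has more than $2\sqrt n$ vertices, split off its first $\lceil\sqrt n\rceil$ or $\lceil\sqrt n\rceil+1$ vertices, choosing so that the deleted arc is not in $M$. This happens at most $\sqrt n$ times. Since $\rho^2n\ge n^{4/5}$, we obtain a spanning linear forest $\cL\supseteq M$ with $k\le\rho^2n/100$ paths, each on at most $2\sqrt n$ vertices.

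Put each path of $\cL$ into $\cL_1$ independently with probability $\rho/10$. The squares of the orders of the paths sum to at most $2n^{3/2}$. By Hoeffding's inequality, each of the variables $v(\cL_1)$ and $|R^-(x,y)\cap E(\cL_1)|$ differs from its mean by $n^{4/5}/20$ or more with probability $\exp(-\Omega(n^{1/10}))$. So we can fix $\cL_1$ such that
\begin{equation}\label{eq:L1}
v(\cL_1)\le\rho n/5\qquad\text{and}\qquad|R^-(x,y)\cap E(\cL_1)|\ge\rho^2n/20>k\quad\text{for all }x,y\,.
\end{equation}

Each set $R^+(x,y)$ has at least $\rho n/2>k$ arcs outside $\cL_1$, and these are vertex-disjoint from $\cL_1$. Order the paths of $\cL_1$ cyclically, and connect the last vertex of each to the first vertex of the next, using distinct such arcs. This gives a cycle $C\supseteq\cL_1$ with $v(C)\le\rho n/5+2k<\rho n$. We used one arc for each path of $\cL_1$, and deleting the two ends of an arc from a linear forest increases the number of paths by at most one. Hence $\cL-V(C)$ has at most $k$ paths.

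Let $v(C)\le\ell\le n$. By deleting ends of paths from $\cL-V(C)$, we obtain at most $k$ disjoint paths outside $C$ with exactly $\ell-v(C)$ vertices in total. By~\eqref{eq:L1}, we can assign distinct arcs to these paths so that a path from $x$ to $y$ receives an arc of $R^-(x,y)\cap E(\cL_1)$. Performing all the corresponding switches gives a cycle of length $\ell$.

Finally, let $3\le\ell<v(C)$, and take a subpath of $C$ on $\ell-2$ vertices, from $y$ to $x$ say. It meets fewer than $\rho n$ arcs of $M$, so some arc of $R^+(x,y)$ is disjoint from it. This arc closes it into a cycle of length $\ell$.
\end{proof}

\section{Perturbing by an arbitrary graph}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. Let $\psi=\pc$ for part (i) and $\psi=\df$ for part (ii), and write $\phi=\phi_\psi$ and $\kappa=\kappa_\psi(\Gamma)$.

\subsection{The lower bounds}\label{sec:lower}

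Let $1\le a\le\kappa-n^{39/40}$, and let $A$ be the class of size $a$ in $K_{a,n-a}$. If $K_{a,n-a}\cup\hat\Gamma$ has a Hamilton cycle, or a perfect matching respectively, then deleting $A$ from it shows that $\psi(\hat\Gamma-A)\le a$.

We have $\phi(j)>j$ for all $j<\kappa$. Summing Lemma~\ref{lem:phi}(ii) from $a$ to $\kappa-2$ therefore gives
\[
\phi(a)-a>\sum_{j=a}^{\kappa-2}\frac jn\ge\frac1n\binom{\kappa-a}2>n^{2/3}\,.
\]
Since $\pi^{-1}(A)$ is a uniformly random $a$-set, Lemma~\ref{lem:phi}(i) shows that whp $\psi(\hat\Gamma-A)>a$, as required.

\subsection{Choosing $A$}\label{sec:choose}

The upper bounds rest on the following lemma, which we prove in Section~\ref{sec:aux}. It says that, as far as matchings between random sets are concerned, every graph with minimum degree a little above $a$ is as good as $K_{a,n-a}$.

\begin{lemma}\label{lem:A}
Let $\gamma\ge n^{-1/5}$ and $m=\lfloor n^{4/5}\rfloor$, and let $a$ be an integer with $\gamma n\le a\le n/2$. Every graph $G$ on $[n]$ with $\delta(G)\ge a+\gamma n$ has a set $A$ of $a$ vertices with the following property. If $X\subseteq A$ and $Y\subseteq[n]\setminus A$ are independent uniformly random $m$-subsets, then
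\[
\EE\,\nu_G(X,Y)\ge m-7n^{3/5}/\gamma\,.
\]
\end{lemma}

Now suppose that $\delta(G)\ge\kappa+n^{39/40}$. By Bondy's theorem we may assume that $\delta(G)\le n/2$. Define $\gamma$, $a$ and $\rho$ by
\[
\gamma n=\lfloor n^{39/40}/2\rfloor,\qquad a=\delta(G)-\gamma n,\qquad\rho=\gamma^3/40\,.
\]
Then $a\ge\kappa+\gamma n$, $n-2a\ge2\gamma n$ and $\rho\ge n^{-1/10}$. Let $m$ and $A$ be as in Lemma~\ref{lem:A}, and let $B=[n]\setminus A$. Every vertex has at least $\gamma n$ neighbours in $B$ in the graph $G$. Let $t=\lfloor a/m\rfloor$, so that $1\le t\le n^{1/5}$. Independently of $\pi$, choose disjoint $m$-subsets $A_1,\dots,A_t$ of $A$ uniformly at random.

We expose $\pi$ in two rounds. In the first we reveal only the set $S=\pi^{-1}(B)$. By Lemma~\ref{lem:phi} we have $\phi(a)\le a$, and whp
\begin{equation}\label{eq:S}
\psi(\Gamma[S])\le a+n^{2/3}\,.
\end{equation}
From now on we condition on a set $S$ satisfying~\eqref{eq:S}. The restriction of $\pi$ to $S$ is then a uniformly random bijection from $S$ to $B$. Consequently, any subgraph of $\Gamma[S]$ which we select now is mapped to a uniformly random copy of itself in $B$.

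\subsection{Proof of the upper bound for cycles}\label{sec:cycles}

By~\eqref{eq:S}, and deleting edges if necessary, we can fix a spanning linear forest $\cL_0$ of $\Gamma[S]$ with $a'$ paths, where $a\le a'\le a+n^{2/3}$. Direct each of its paths. As $\cL_0$ has $n-a-a'\ge\gamma n$ arcs, we can fix a matching $M_0\subseteq\cL_0$ of size $\lfloor\gamma n/4\rfloor$. We also fix disjoint families $\cP_1,\dots,\cP_t$, each consisting of $m$ paths of $\cL_0$.

Now reveal the rest of $\pi$. By Lemma~\ref{lem:rich}, applied to the sets $N_G(x)\cap B$, whp the matching $\pi(M_0)$ is $\rho$-rich in $G\cup\hat\Gamma$.

Let $Y_i$ and $Z_i$ be the images under $\pi$ of the sets of first and of last vertices of the paths in $\cP_i$. Each of these is a uniformly random $m$-subset of $B$, independent of $A_1,\dots,A_t$. For $1\le i\le t$, take a maximum matching of $G$ between $Z_i$ and $A_i$, and direct it towards $A_i$. For $1\le i<t$, take a maximum matching of $G$ between $A_i$ and $Y_{i+1}$, and direct it towards $Y_{i+1}$. Let $\cL$ be the digraph on $[n]$ formed by $\pi(\cL_0)$ and these $2t-1$ matchings.

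All in- and out-degrees of $\cL$ are at most $1$. There is no cycle, because every new arc goes forwards in the order $\cP_1,A_1,\cP_2,A_2,\dots,\cP_t,A_t$. So $\cL$ is a spanning linear forest containing $\pi(M_0)$. Its number of paths $k$ equals $a'+a$ minus the number of new arcs. By Lemma~\ref{lem:A}, and since $a<(t+1)m$,
\[
\EE\,k\le a'+a-(2t-1)\Big(m-\frac{7n^{3/5}}\gamma\Big)\le n^{2/3}+3m+\frac{14n^{4/5}}\gamma=O(n^{33/40})\,.
\]
On the other hand, $\rho^2n=\Theta(n^{34/40})$. By Markov's inequality, whp $k\le\rho^2n/1000$. Theorem~\ref{thm:tech} now shows that whp $G\cup\hat\Gamma$ is pancyclic.

\subsection{Proof of the upper bound for perfect matchings}

By~\eqref{eq:S}, and deleting edges if necessary, we can fix a matching $\cL_0$ in $\Gamma[S]$ which misses $a'$ vertices of $S$, where $a\le a'\le a+n^{2/3}$. It has at least $\gamma n/2$ edges. Let $M_0$ consist of $\lfloor\gamma n/4\rfloor$ of them, directed arbitrarily, and fix $t$ disjoint $m$-sets of missed vertices.

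Reveal the rest of $\pi$. As before, whp $\pi(M_0)$ is $\rho$-rich. The images $Y_1,\dots,Y_t$ of the chosen $m$-sets are each uniformly distributed in $B$. Extend $\pi(\cL_0)$ by a maximum matching of $G$ between $A_i$ and $Y_i$ for every $i$. By Lemma~\ref{lem:A}, the expected number of vertices missed by the resulting matching is at most
\[
a'+a-2t\big(m-7n^{3/5}/\gamma\big)=O(n^{33/40})\,,
\]
so whp fewer than $\rho n$ vertices are missed. As $n$ is even, we can split them into pairs. Assign distinct edges to the pairs so that the pair $(x,y)$ receives an edge $uw\in R^+(x,y)$, and replace this edge by $xu$ and $wy$. The result is a perfect matching, and the proof of Theorem~\ref{thm:general} is complete.

\section{Random graphs, factors and digraphs}\label{sec:models}

\subsection{Proofs of Theorem~\ref{thm:gnp} and Corollary~\ref{cor:factor}}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
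Let $(\psi,b)=(\pc,2)$ for part (i) and $(\psi,b)=(\df,1)$ for part (ii). If $c<c_b(\alpha)$, then, by~\eqref{eq:limits} and Lemma~\ref{lem:lambda}, whp $\psi(G(n-a,c/n))>a$. As observed in Section~\ref{sec:lower}, this gives the negative statements.

Let $c>c_b(\alpha)$. By Lemma~\ref{lem:lambda} there is some $0<\beta<\alpha$ such that
\[
\theta:=(1-\beta)\lambda_b\big((1-\beta)c\big)<\beta\,.
\]
Let $\Gamma=G(n,c/n)$ and $j=\lceil\beta n\rceil$. By~\eqref{eq:limits}, the bounded variable $\psi(\Gamma-S_j)/n$ tends to $\theta$ in probability, and hence in $L^1$. So does its conditional expectation given $\Gamma$, which is $\phi_\psi(j)/n$. Thus whp $\kappa_\psi(\Gamma)\le j\le\alpha n-n^{39/40}$. We condition on such a $\Gamma$ and apply Theorem~\ref{thm:general}. Since $\hat\Gamma$ is distributed as $G(n,c/n)$, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
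The path cover number is additive over disjoint unions. So, for fixed $x\in[0,1]$ and $j=\lceil xn\rceil$, we have $(\phi_{\pc}(j)-j)/n\to g_F(x)$. By Lemma~\ref{lem:phi}(ii), $g_F$ is non-increasing on $[0,1]$. As it is a polynomial with $g_F(0)>0>g_F(1)$, it is strictly decreasing there. Hence it has a unique root $\alpha_F$ in $(0,1)$, and $\kappa_{\pc}(\Gamma)/n\to\alpha_F$. Now apply Theorem~\ref{thm:general}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:digraph}}

For a digraph $D$ and vertex sets $X$ and $Y$, which may overlap, let $D\langle X,Y\rangle$ be the bipartite graph whose classes are disjoint copies of $X$ and $Y$ and whose edges are the arcs of $D$ from $X$ to $Y$.

Suppose first that $c<c_1(\alpha)$, and let $D=D(n,c/n)$. Split $[n]$ into sets $A$ and $B$ with $|A|=\lceil\alpha n\rceil$, and let $G$ consist of all arcs between $A$ and $B$, in both directions. A Hamilton cycle of $G\cup D$ has at least $|B|-|A|$ arcs inside $B$. These form a matching in $D\langle B,B\rangle$ which misses at most $|A|$ vertices in each class. We may regard $D\langle B,B\rangle$ as a subgraph of $G(|B|,|B|,c/n)$, so, by Theorem~\ref{thm:salez}, whp there is no such matching.

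Now let $c>c'>c_1(\alpha)$. Choose $\eta>0$ so small that
\begin{equation}\label{eq:eta}
(1-\alpha)\lambda_1\big((1-\alpha)c'\big)<\alpha-4\eta
\end{equation}
and that $D_1=D(n,(c-c')/n)$ whp has a matching of size $\mu=\lfloor\eta n\rfloor$. Put
\[
\rho=(4\eta)^3/40,\qquad\zeta=\rho^2/2000,\qquad K=4/(\eta\zeta)\,.
\]
Let $D_2=D(n,c'/n)$, and let $G'$ contain each arc of $G$ with probability $K/n$, with all choices independent. It suffices to show that whp $G\cup D_1\cup D_2$ is pancyclic.

Choose a sequence $M$ of $\mu$ disjoint arcs of $D_1$ uniformly at random. By symmetry, it is a uniformly random sequence of disjoint arcs on $[n]$. By Lemma~\ref{lem:rich}, applied with $\gamma=4\eta$ to the in- and out-neighbourhoods of $G$, whp $M$ is $\rho$-rich. Condition on such an $M$. Let $V^+$ be the set of vertices which are not tails of arcs in $M$, let $V^-$ be the set of vertices which are not heads, and let $N=n-\mu$. We claim that
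\begin{equation}\label{eq:claim}
\text{whp $(G'\cup D_2)\langle V^+,V^-\rangle$ has a matching of size at least $N-\zeta n$.}
\end{equation}

Let $a=\lfloor(\alpha-\eta)n\rfloor$. For each vertex $v$, fix a set $O(v)\subseteq V^-$ of $a$ out-neighbours and a set $I(v)\subseteq V^+$ of $a$ in-neighbours of $v$ in $G$. The following two properties hold whp.
\begin{enumerate}
\item[(D1)] If $X,Y\subseteq[n]$ and $G'$ has no arc from $X$ to $Y$, then $G$ has at most $2n^2/K$ arcs from $X$ to $Y$.
\item[(D2)] For all vertices $x$ and $y$, the graph $H_{xy}=D_2\langle V^+\setminus I(y),V^-\setminus O(x)\rangle$ has a matching missing at most $(\alpha-3\eta)n$ vertices in each class.
\end{enumerate}
Indeed, (D1) fails with probability at most $4^ne^{-2n}$. For (D2), note that both classes of $H_{xy}$ have size $N-a=(1-\alpha)n+O(1)$. Moreover, $H_{xy}$ is obtained from $G(N-a,N-a,c'/n)$ by deleting the edges that correspond to loops, of which we expect at most $c'$. By Theorem~\ref{thm:salez} and~\eqref{eq:eta}, a maximum matching misses at most $(\alpha-4\eta)n$ vertices in each class in expectation. Azuma's inequality, with the arcs exposed tail by tail, and a union bound over $x$ and $y$ give (D2).

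Suppose that (D1) and (D2) hold but the matching in~\eqref{eq:claim} does not exist. By K\H{o}nig's theorem there are sets $X\subseteq V^+$ and $Y\subseteq V^-$ with $|X|+|Y|>N+\zeta n$ such that $G'\cup D_2$ has no arc from $X$ to $Y$. Both sets have size greater than $\zeta n$. By (D1), some $x\in X$ has at most $2n/(K\zeta)=\eta n/2$ out-neighbours in $Y$ in the digraph $G$, and some $y\in Y$ has at most $\eta n/2$ in-neighbours in $X$. So $X\setminus I(y)$ and $Y\setminus O(x)$ form an independent set of size greater than $N-\eta n$ in $H_{xy}$. But, by (D2), every independent set in $H_{xy}$ has size at most
\[
N-a+(\alpha-3\eta)n\le N-2\eta n+1\,.
\]
This contradiction proves~\eqref{eq:claim}.

Together with $M$, the matching in~\eqref{eq:claim} forms a spanning subdigraph of $G'\cup D_1\cup D_2$ with at least $n-\zeta n$ arcs and all in- and out-degrees at most $1$. As noted in Section~\ref{sec:tools}, whp it has $o(n)$ cycles. Delete from each cycle an arc which is not in $M$. We obtain a spanning linear forest which contains $M$ and has at most $2\zeta n=\rho^2n/1000$ paths. Theorem~\ref{thm:tech} completes the proof.

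\section{Proofs of auxiliary lemmas}\label{sec:aux}

It remains to prove Lemma~\ref{lem:A}. We first find a fractional version of the set $A$, and then round it at random.

\subsection{A fractional bipartition}

Let $0<\beta\le1/2$, and let $f$ be a non-negative function on the ordered pairs of adjacent vertices of a graph. Write $f^+(v)=\sum_wf(v,w)$ and $f^-(v)=\sum_uf(u,v)$. We call $f$ \emph{$\beta$-balanced} if
\begin{equation}\label{eq:bal}
\beta f^+(v)+(1-\beta)f^-(v)=1\qquad\text{for every vertex }v\,.
\end{equation}
Summing over $v$ shows that the total weight of such a function is the number of vertices. The existence statement below is a fractional form of the bipartite case of Koml\'os's tiling theorem~\cite{Komlos}.

\begin{lemma}\label{lem:frac}
Let $0<\beta\le1/2$ and $\gamma>0$, with $\beta n$ an integer. Every $n$-vertex graph $G$ with $\delta(G)\ge(\beta+\gamma)n$ has a $\beta$-balanced function whose values are at most $1/(\beta\gamma n)$.
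\end{lemma}

\begin{proof}
We first show that minimum degree $\beta n$ guarantees some $\beta$-balanced function. Otherwise, by Farkas' lemma, there are real numbers $y_v$ with $\sum_vy_v<0$ such that $\beta y_u+(1-\beta)y_w\ge0$ for every ordered pair $(u,w)$ of adjacent vertices. Let $w$ minimise $y_w$, and scale so that $y_w=-1$. Every neighbour $u$ of $w$ has $y_u\ge(1-\beta)/\beta$, and so
\[
\sum_vy_v\ge\beta n\cdot\frac{1-\beta}\beta-(1-\beta)n=0\,,
\]
a contradiction.

By compactness, we can choose a $\beta$-balanced function $f$ on $G$ whose largest value $f_{\max}$ is as small as possible. Suppose that $f_{\max}>1/(\beta\gamma n)$. By~\eqref{eq:bal}, we have $f^+(v)+f^-(v)\le1/\beta$ for each $v$. So each vertex lies in fewer than $\gamma n$ edges on which $f$ takes the value $f_{\max}$ in some direction. Deleting all such edges leaves minimum degree at least $\beta n$, so there is a $\beta$-balanced function $g$ which vanishes on them. For small $\eps>0$, the function $(1-\eps)f+\eps g$ is $\beta$-balanced and has a smaller largest value, a contradiction.
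\end{proof}

\subsection{Proof of Lemma~\ref{lem:A}}

Let $\beta=a/n\ge\gamma$, and let $f$ be given by Lemma~\ref{lem:frac}, so that $f\le1/(\gamma^2n)$. Put each vertex $v$ into a set $A_0$ independently with probability $\beta f^+(v)$. Independently of this, give the vertices independent uniform labels $\xi_v\in[0,1]$, and let
\[
X_0=\{v\in A_0\colon\xi_v\le m/a\}\,,\qquad Y_0=\{v\notin A_0\colon\xi_v\le m/(n-a)\}\,.
\]
Different vertices behave independently, and~\eqref{eq:bal} gives
\[
\PP(v\in X_0)=\frac mnf^+(v)\qquad\text{and}\qquad\PP(v\in Y_0)=\frac mnf^-(v)\,.
\]
In particular, $\EE|A_0|=a$ and $\EE|X_0|=\EE|Y_0|=m$.

We now construct an approximate fractional matching between $X_0$ and $Y_0$. Let $\tau=n^{-1/5}$, and call an ordered pair $(u,v)$ of adjacent vertices \emph{good} if $f^+(u)\ge\tau$ and $f^-(v)\ge\tau$. The pairs which are not good have total $f$-weight at most $2\tau n$. For each good pair $(u,v)\in X_0\times Y_0$, give the edge $uv$ the weight
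\[
\frac nm\cdot\frac{f(u,v)}{f^+(u)f^-(v)}\le\frac1{\gamma^2\tau^2m}\,.
\]
Let $W$ be the sum of these weights, and let $W(v)$ be the sum of the weights at $v$. Then
\[
\EE\,W=\frac mn\sum_{(u,v)\text{ good}}f(u,v)\ge(1-2\tau)m\,.
\]

Conditioned on $u\in X_0$, the variable $W(u)$ is a sum of independent terms in $[0,1/(\gamma^2\tau^2m)]$, and its mean is at most $1$. So its variance is at most $1/(\gamma^2\tau^2m)$, and the conditional expectation of $\max\{W(u)-1,0\}$ is at most $1/(\gamma\tau\sqrt m)$. The same holds for vertices of $Y_0$. By K\H{o}nig's theorem, some $\nu_G(X_0,Y_0)$ vertices cover all edges between $X_0$ and $Y_0$. Summing $W(v)$ over these vertices gives
\[
W\le\nu_G(X_0,Y_0)+\sum_{v\in X_0\cup Y_0}\max\{W(v)-1,0\}\,.
\]
Taking expectations, we obtain
\begin{equation}\label{eq:nu}
\EE\,\nu_G(X_0,Y_0)\ge m-2\tau m-\frac{2\sqrt m}{\gamma\tau}\ge m-\frac{4n^{3/5}}\gamma\,.
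\end{equation}

Finally, we correct the sizes. Obtain a set $A$ of size $a$ from $A_0$ by adding or deleting $\big||A_0|-a\big|$ vertices, according to a fixed rule that depends only on $A_0$. Define $X_1$ and $Y_1$ from $A$ and the labels $\xi_v$ exactly as $X_0$ and $Y_0$ were defined from $A_0$. Given $A_0$, these are independent binomial random subsets of $A$ and $[n]\setminus A$, each of expected size $m$. By adding or deleting uniformly random elements, turn them into independent uniformly random $m$-subsets $X\subseteq A$ and $Y\subseteq[n]\setminus A$. Bounding each expected size error by the corresponding standard deviation gives
\[
\EE\big(|X_0\setminus X|+|Y_0\setminus Y|\big)\le\sqrt n+2\sqrt m\le3n^{3/5}/\gamma\,.
\]
With~\eqref{eq:nu}, this yields $\EE\,\nu_G(X,Y)\ge m-7n^{3/5}/\gamma$. The same inequality therefore holds conditionally on some outcome of $A_0$, and the corresponding set $A$ is as required.\qed

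\section{Concluding remarks}\label{sec:conclude}

\subsection*{The error term}
We have not optimised the exponent $39/40$ in Theorem~\ref{thm:general}. The natural barrier is $1/2$, since $\pc(\Gamma-S_a)$ has fluctuations of order $\sqrt n$ when $\Gamma$ is a perfect matching and $a$ is close to $\kappa_{\pc}(\Gamma)$. Is an error term of $n^{1/2+o(1)}$ enough for every $\Gamma$?

\subsection*{Arbitrary perturbations of digraphs}
Lemma~\ref{lem:A} does not carry over directly to digraphs, because the vertices which receive many arcs may be different from those which send many. This is why the proof of Theorem~\ref{thm:digraph} uses the independence of the random arcs. It would be interesting to find a directed version of Theorem~\ref{thm:general}.

\subsection*{Other spanning subgraphs}
Is a complete bipartite graph also the asymptotically worst choice of $G_\alpha$ for each bounded degree spanning tree? Lemma~\ref{lem:A} should be useful here, since matchings between random sets can be assembled into copies of any small tree. However, our proof cuts and rejoins paths freely, and we do not know how to replace this step for a general tree.

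\begin{thebibliography}{99}

\bibitem{BFM} T.~Bohman, A.~Frieze and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms \textbf{22} (2003), 33--42.

\bibitem{Bondy} J.~A.~Bondy, \emph{Pancyclic graphs I}, J. Combin. Theory Ser. B \textbf{11} (1971), 80--84.

\bibitem{BLS} C.~Bordenave, M.~Lelarge and J.~Salez, \emph{Matchings on infinite graphs}, Probab. Theory Related Fields \textbf{157} (2013), 183--208.

\bibitem{BMPP} J.~B\"ottcher, R.~Montgomery, O.~Parczyk and Y.~Person, \emph{Embedding spanning bounded degree graphs in randomly perturbed graphs}, Mathematika \textbf{66} (2020), 422--447.

\bibitem{Dirac} G.~A.~Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{EG} A.~Espuny D\'iaz and A.~Gir\~ao, \emph{Hamiltonicity of graphs perturbed by a random regular graph}, Random Structures Algorithms \textbf{62} (2023), 857--886.

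\bibitem{ER} A.~Espuny D\'iaz and R.~V.~Razafindravola, \emph{How many random edges make an almost-Dirac graph Hamiltonian?}, arXiv preprint (2024).

\bibitem{HMMMP} M.~Hahn-Klimroth, G.~S.~Maesaka, Y.~Mogge, S.~Mohr and O.~Parczyk, \emph{Random perturbation of sparse graphs}, Electron. J. Combin. \textbf{28} (2021), arXiv:2004.04672.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{KS} R.~M.~Karp and M.~Sipser, \emph{Maximum matchings in sparse random graphs}, Proc. 22nd IEEE Symposium on Foundations of Computer Science (1981), 364--375.

\bibitem{Komlos} J.~Koml\'os, \emph{Tiling Tur\'an theorems}, Combinatorica \textbf{20} (2000), 203--218.

\bibitem{KKS} M.~Krivelevich, M.~Kwan and B.~Sudakov, \emph{Cycles and matchings in randomly perturbed digraphs and hypergraphs}, Combin. Probab. Comput. \textbf{25} (2016), 909--927.

\bibitem{MY} G.~Ma and Z.~Yan, \emph{Sharp threshold for Hamilton cycles in randomly perturbed sparse graphs}, arXiv:2605.29553 (2026).

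\bibitem{MYZ} D.~Mao, F.~Yuan and W.~Zhou, \emph{Pancyclicity of graphs perturbed by a random $F$-factor}, arXiv:2606.02160 (2026).

\bibitem{Posa} L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. \textbf{14} (1976), 359--364.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{Salez} J.~Salez, \emph{Weighted enumeration of spanning subgraphs in locally tree-like graphs}, Random Structures Algorithms \textbf{43} (2013), 377--397.

\end{thebibliography}

\end{document}
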